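\documentclass{amsproc}
\usepackage{amssymb, hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}

\newcommand{\R}{\mathbf R}
\newcommand{\T}{\mathbf T}
\newcommand{\Z}{\mathbf Z}
\newcommand{\gen}[1]{\langle #1\rangle}

\title[A non-standard symplectic self-duality]{A short construction of a\\non-standard symplectic self-duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
  Must a locally compact abelian group with a symplectic self-duality have the form $A\times\hat A$?
  Prasad, Shapiro and Vemuri used the duality theory of extensions to show that it need not.
  An elementary proof of their theorem is given, starting from three explicit elements of $(\Z/p^8)^2\times(\Z/p^4)^2$.
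  It rests on the indecomposability of cyclic $p$-groups, and it also applies to all of the original examples.
\end{abstract}
\maketitle

\section{The main question}
\label{sec:question}
Write $\T=\R/\Z$, and write $\hat L$ for the Pontryagin dual of a locally compact abelian group $L$.
Isomorphisms between such groups are understood to be homeomorphisms.
\begin{defn*}[Symplectic self-duality]
  An isomorphism $\nabla:L\to\hat L$ is a symplectic self-duality if the character $\nabla(x)$ vanishes at $x$ for every $x\in L$.
\end{defn*}
\begin{defn*}[Lagrangian subgroup]
  Given $\nabla$ and a subgroup $G$ of $L$, put
  \begin{equation*}
    G^\perp=\{x\in L : \nabla(x)\text{ vanishes on }G\}.
  \end{equation*}
  Call $G$ isotropic when $G\subset G^\perp$, and Lagrangian when $G=G^\perp$.
\end{defn*}
An isotropic subgroup $G$ stays isotropic when an element of $G^\perp$ is adjoined to it, so Lagrangian means the same as maximal isotropic.
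\begin{defn*}[Standardness]
  The pair $(L,\nabla)$ is standard if $L$ can be identified with $A\times\hat A$, for some locally compact abelian group $A$, in such a way that
  \begin{equation*}
    \nabla(x,\chi)(y,\psi)=\chi(y)-\psi(x).
  \end{equation*}
  The triple $(L,\nabla,G)$ is standard if, in addition, the identification turns $G$ into the product of a closed subgroup of $A$ and its annihilator in $\hat A$.
\end{defn*}
The commutator of a Heisenberg group defines a symplectic self-duality, and in the familiar cases it is standard.
Whether this always happens was decided by Prasad, Shapiro and Vemuri, who showed that even the underlying group can fail to have the expected form.
\begin{theorem*}[{\cite[Theorem~11.2]{PSV}}]
  There is a locally compact abelian group $L$ with a symplectic self-duality such that no locally compact abelian group $A$ satisfies $L\cong A\times\hat A$.
\end{theorem*}
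The purpose of this note is to give a short, self-contained proof (Theorem~\ref{theorem:pair}).

\section{Overview}
\label{sec:overview}
The standardness question was studied by Ranga Rao \cite{Rao}, and by Prasad and Vemuri \cite{PV}, who answered it affirmatively for Lie groups and other commonly occurring groups.
Since the counterexample of \cite{PSV}, symplectic self-dualities have been related to generalized Heisenberg groups by Bonatto and Dikranjan \cite{BD}, and Fulsche and Galke \cite{FG} have developed quantum harmonic analysis on phase spaces which are not assumed to be of the form $A\times\hat A$.
The only earlier proof of the theorem known to us is the original one.

That proof builds on the work of Fuchs and Hofmann \cite{FH1,FH2} and runs through \cite[Sections~7--11]{PSV}.
A group with a compact open Lagrangian subgroup $G$ is regarded as an extension of $\hat G$ by $G$, and standardness of the triple is shown to force two components of the extension class to vanish.
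For finite $G$, extension classes are represented by matrices, and the effects of Pontryagin duality and of a change of basis on these matrices are computed.
An analysis of row and column operations then shows that a certain skew-symmetric matrix can never be made bipartite.
Finally, the resulting finite groups, one for each odd prime, are assembled into a restricted product.

The last step is retained here: the idea of using a restricted product, so that continuity forces a decomposition to respect a chosen subgroup at almost every prime, belongs to \cite{PSV}.
All of the preceding steps are replaced by one observation.
A decomposition $L=X\oplus Y$ which respects $G$ also respects every subgroup $p^i(G\cap p^jL)$.
If two of these subgroups are cyclic and meet non-trivially, then they lie in the same summand, and this can force $X$ and $Y$ to have different exponents.
The argument uses no extension classes and no matrix reduction, and it works equally well for $p=2$.

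The study of a finite abelian group together with a subgroup goes back to Birkhoff \cite{Birkhoff} (see also \cite{RS}), and the filtration $G\cap p^jL$ is a standard tool in it, underlying the valuated groups of Hunter, Richman and Walker \cite{HRW}.
Our finite example was suggested by the upper left $3\times3$ block of the matrix in \cite[Section~10]{PSV}.
It also contains a well-known indecomposable configuration: the inclusion $D\subset p^3G$, with $D$ as in the proof of Theorem~\ref{theorem:triple}, is a copy of $\gen{(p,1)}\subset\Z/p^3\times\Z/p$.

Section~\ref{sec:finite} gives the finite example and Section~\ref{sec:restricted} passes to the restricted product.
These two sections form the complete proof.
Section~\ref{sec:original} is a supplement, in which the same argument is applied to the particular groups of \cite{PSV}.

\section{Cyclic subgroups, non-standard triples}
\label{sec:finite}
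Let $p$ be any prime, $L$ a finite abelian $p$-group, and $G$ a subgroup of $L$.
\begin{defn*}[Unbalanced subgroup]
  A decomposition $L=X\oplus Y$ respects $G$ if its projections map $G$ into itself.
  The subgroup $G$ is unbalanced if $X\not\cong Y$ for every decomposition which respects it.
\end{defn*}
A finite abelian group is isomorphic to its dual, so a triple $(L,\nabla,G)$ in which $G$ is unbalanced cannot be standard.
\begin{lemma}[Overlap lemma]
  \label{lemma:overlap}
  Let $C$ and $D$ be cyclic subgroups of $L$, each of the form $p^i(G\cap p^jL)$ for some $i,j\geq0$.
  If $C\cap D\neq0$ and $0\neq p^kL\subset C+D$ for some $k\geq 0$, then $G$ is unbalanced.
\end{lemma}
\begin{proof}
  Let $L=X\oplus Y$ respect $G$.
  Its projections preserve $G$ and every $p^jL$, hence also $C$, so $C=(C\cap X)\oplus(C\cap Y)$.
  A cyclic $p$-group is indecomposable, so $C$ lies in one of the two summands.
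  The same holds for $D$.
  As $C\cap D\neq0$, they lie in the same summand, say $X$.
  Then $p^kL\subset X$, so $p^kY=0$, whereas $p^kX=p^kL\neq0$.
\end{proof}
\begin{theorem}[A non-standard triple]
  \label{theorem:triple}
  Let $L=(\Z/p^8)^2\times(\Z/p^4)^2$, and define
  \begin{equation*}
    \nabla(x)(y)=\frac{x_1y_2-x_2y_1}{p^8}-\frac{x_3y_4-x_4y_3}{p^4}\in\T.
  \end{equation*}
  Let $G$ be the subgroup generated by
  \begin{equation*}
    a=(p^2,0,1,0),\qquad b=(p^3,p^4,0,p^2),\qquad c=(0,0,p^2,0).
  \end{equation*}
  Then $\nabla$ is a symplectic self-duality, and $G$ is Lagrangian and unbalanced.
\end{theorem}
\begin{proof}
  The values of $\nabla(x)$ on the four coordinate vectors determine $x$, and $\nabla(x)(x)=0$.
  As $L$ is finite, $\nabla$ is a symplectic self-duality.
  The three values
  \begin{equation*}
    \nabla(a)(b)=\frac{p^6}{p^8}-\frac{p^2}{p^4},\qquad \nabla(a)(c)=0,\qquad \nabla(b)(c)=\frac{p^4}{p^4}
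  \end{equation*}
  vanish in $\T$, so $G\subset G^\perp$.
  The elements $la+mb+nc$ with $0\leq l<p^6$, $0\leq m<p^4$ and $0\leq n<p^2$ are distinct, since the second, first and third coordinates determine $m$, $l$ and $n$ in turn.
  Thus $|G|\geq p^{12}$ and $|G^\perp|=p^{24}/|G|\leq|G|$, so $G$ is Lagrangian.

  Both $b$ and $c$ lie in $p^2L$, and $la$ does so exactly when $p^2$ divides $l$.
  Hence $G\cap p^2L=\gen{p^2a,b,c}$.
  Put
  \begin{equation*}
    u=(p^6,0,0,0),\qquad v=(p^6,p^7,0,0),
  \end{equation*}
  and note that $pu=pv=(p^7,0,0,0)\neq0$.
  Then
  \begin{align*}
    C&:=p^4G=\gen{p^4a,\,p^4b,\,p^4c}=\gen{u,\,pu,\,0}=\gen u,\\
    D&:=p^3(G\cap p^2L)=\gen{p^5a,\,p^3b,\,p^3c}=\gen{pv,\,v,\,0}=\gen v.
  \end{align*}
  These cyclic groups share the element $pu$.
  Their sum contains $pu$ and $v-u=(0,p^7,0,0)$, which generate $p^7L$.
  By Lemma~\ref{lemma:overlap}, $G$ is unbalanced.
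\end{proof}

\section{Restricted products, non-standard pairs}
\label{sec:restricted}
Let $P$ be an infinite set of primes.
For each $p\in P$, let $L_p$ be a finite abelian $p$-group with a symplectic self-duality $\nabla_p$ and a Lagrangian subgroup $G_p$.
Form the restricted product
\begin{equation}
  \label{eq:restricted}
  L=\Big\{x\in\prod_{p\in P}L_p : x_p\in G_p\text{ for all but finitely many }p\Big\}.
\end{equation}
It becomes locally compact when the compact group $G=\prod_pG_p$ is declared to be an open subgroup.
As $S$ runs over the finite subsets of $P$, the subgroups $G^S=\prod_{p\notin S}G_p$ form a base of neighborhoods of $0$.
The subgroup $\bigoplus_pL_p$ is dense, and $L_p$ is the set of all elements of $L$ whose order is a power of $p$.

The next lemma is an instance of the classical duality for restricted products (see \cite{Tate}); the proof is included for completeness.
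\begin{lemma}
  \label{lemma:duality}
  The formula $\nabla(x)(y)=\sum_p\nabla_p(x_p)(y_p)$ defines a symplectic self-duality of $L$.
\end{lemma}
\begin{proof}
  Since each $G_p$ is isotropic, the sum has finitely many non-zero terms, and $\nabla(x)$ vanishes on some $G^S$ and is therefore continuous.
  Plainly $\nabla$ is an injective homomorphism with $\nabla(x)(x)=0$.

  Given $\chi\in\hat L$, write its restriction to $L_p$ as $\nabla_p(x_p)$.
  A small neighborhood of $0$ in $\T$ contains no non-zero subgroup, so $\chi$ vanishes on some $G^S$.
  Then $x_p\in G_p^\perp=G_p$ for $p\notin S$.
  Thus $x=(x_p)$ belongs to $L$, and $\chi=\nabla(x)$ by density.

  Finally, $\nabla$ maps $G^S$ onto the annihilator of the compact open subgroup $K_S=G+\bigoplus_{p\in S}L_p$.
  Every compact subset of $L$ lies in some $K_S$, so these annihilators form a base of neighborhoods of $0$ in $\hat L$.
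  Hence $\nabla$ is a homeomorphism.
\end{proof}
\begin{theorem}[Non-standard pairs]
  \label{theorem:pair}
  Suppose that every $G_p$ is unbalanced; for example, take each $(L_p,\nabla_p,G_p)$ from Theorem~\ref{theorem:triple}.
  Then the group $L$ of \eqref{eq:restricted} has a symplectic self-duality, but no locally compact abelian group $A$ satisfies $L\cong A\times\hat A$.
  In particular, no symplectic self-duality of $L$ is standard.
\end{theorem}
\begin{proof}
  Lemma~\ref{lemma:duality} provides the self-duality.
  Assume that $L$ is a topological direct sum $A\oplus A'$ with $A'\cong\hat A$, and let $\pi$ be the projection onto $A$.
  By continuity, $\pi(G^S)\subset G$ for some finite $S$.
  Fix $p\in P\setminus S$.
  Like every endomorphism of $L$, the map $\pi$ preserves $L_p$, so $\pi(G_p)\subset G\cap L_p=G_p$.
  Therefore
  \begin{equation*}
    L_p=X\oplus Y,\qquad X=A\cap L_p,\quad Y=A'\cap L_p,
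  \end{equation*}
  is a decomposition which respects $G_p$.

  Let $n=|L_p|$.
  Multiplication by $n$ kills $L_p$ and is bijective on $L_q$ and on $G_q$ for $q\neq p$.
  So $nL=\{x\in L:x_p=0\}$ is an open complement of $L_p$ in $L$.
  Applying $\pi$ shows that $nA=A\cap nL$ is an open complement of $X$ in $A$.
  Consequently
  \begin{equation*}
    Y=\{y\in A':ny=0\}\cong\{\chi\in\hat A:n\chi=0\}\cong\widehat{A/nA}\cong\hat X\cong X,
  \end{equation*}
  which is impossible because $G_p$ is unbalanced.
\end{proof}

\section{The original examples}
\label{sec:original}
The overlap lemma also handles the finite groups used in \cite{PSV}.
Fix a prime $p$ and an integer $s\geq4$.
Let $\lambda_1,\ldots,\lambda_s$ be integers with $\lambda_s\geq s$ and $\lambda_i-\lambda_{i+1}\geq s$ for $i<s$.
Let $\alpha$ be any skew-symmetric $s\times s$ integer matrix with
\begin{equation*}
  \alpha_{12}=p^{s-2},\qquad\alpha_{13}=p^{s-3},\qquad\alpha_{23}=p^{s-4}.
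\end{equation*}
Let $L$ be the abelian group with generators $e_1,\ldots,e_s,f_1,\ldots,f_s$ and relations
\begin{equation}
  \label{eq:relations}
  p^{\lambda_i}e_i=0,\qquad p^{\lambda_i}f_i=r_i,\qquad\text{where } r_i=\sum_j\alpha_{ij}e_j,
\end{equation}
and let $G=\gen{e_1,\ldots,e_s}$.
The relation matrix is block triangular, so $G$ and $L/G$ are both isomorphic to $\bigoplus_i\Z/p^{\lambda_i}$, with bases given by the $e_i$ and the $f_i$ respectively.
The groups and subgroups in the non-standard triples of \cite[Section~10]{PSV} are all of this form, with $p$ odd and with particular choices of $\lambda$ and of the remaining entries of $\alpha$.
\begin{theorem}
  \label{theorem:original}
  The subgroup $G$ is Lagrangian for some symplectic self-duality of $L$, and it is unbalanced.
\end{theorem}
\begin{proof}
  Define an alternating $\T$-valued form on the free abelian group on the generators by
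  \begin{equation*}
    \omega(e_i,e_j)=0,\qquad\omega(e_i,f_j)=\delta_{ij}p^{-\lambda_i},\qquad\omega(f_i,f_j)=\alpha_{ij}p^{-\lambda_i-\lambda_j}.
  \end{equation*}
  The elements $p^{\lambda_i}e_i$ and $p^{\lambda_i}f_i-r_i$ pair to zero with every generator, so $\omega$ descends to $L$.
  It vanishes on $G\times G$ and pairs $G$ perfectly with $L/G$.
  Hence $x\mapsto\omega(x,\cdot)$ is a symplectic self-duality for which $G$ is Lagrangian.

  Put $m=\lambda_2$, $u=p^me_1$ and $w=p^{m-1}e_2$.
  Then $w\neq0$, $p(u+w)=pu\neq0$, and $C:=p^mG=\gen u$.
  By \eqref{eq:relations}, the group $G\cap p^{\lambda_3}L$ is generated by $r_1,r_2,r_3$, together with $p^{\lambda_3}G$ and the elements $p^{\lambda_3-\lambda_i}r_i$ for $i>3$.
  All these generators other than $r_1,r_2,r_3$ lie in $p^sG$.
  Let $t=m-s+3$.
  As $t>\lambda_3$, multiplication by $p^t$ kills $e_3,\ldots,e_s$, and so
  \begin{equation*}
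    p^tr_1=0,\qquad p^tr_2=-pu,\qquad p^tr_3=-(u+w),\qquad p^{t+s}G=\gen{p^3u}.
  \end{equation*}
  Therefore $D:=p^t(G\cap p^{\lambda_3}L)=\gen{u+w}$, and $pu\in C\cap D$.

  Now let $k=\lambda_1+m-s+1$.
  Then $p^kG=0$ and $p^kf_1=p^{m-s+1}r_1=w$.
  For $i\geq2$ one has $k-\lambda_i\geq\lambda_1-s+1>m$, so $p^kf_i=p^{k-\lambda_i}r_i\in C$.
  Thus $0\neq p^kL\subset\gen{u,w}=C+D$, and Lemma~\ref{lemma:overlap} applies.
\end{proof}
Combining Theorems~\ref{theorem:pair} and~\ref{theorem:original} gives the following statement, which contains \cite[Theorem~11.2]{PSV} in the form in which it was first stated.
\begin{cor}
  For each $p$ in an infinite set of primes, choose $G_p\subset L_p$ as in this section, and any symplectic self-duality of $L_p$ for which $G_p$ is Lagrangian.
  Then the restricted product \eqref{eq:restricted} inherits a symplectic self-duality, and is not of the form $A\times\hat A$.
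\end{cor}

\end{document}
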